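# Elliptic Dedekind sums are Gaussian for every denominator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordignon and Minelli proved a central limit theorem for elliptic Dedekind sums over three Euclidean fields, on average over the denominator and with an undetermined variance. We prove it for each individual denominator, over every imaginary quadratic field for which the sums are nontrivial. We determine the variance, the exact rate of convergence, a complete asymptotic expansion, and all absolute moments of order less than 2.

## 1. Introduction

Let $K=\mathbb Q(\sqrt{-D})$, with $D>0$ squarefree and $D\ne1,3$. Let $\mathcal O$ be its ring of integers and $d_K$ its discriminant. For a lattice $\mathfrak b$ put
$$E_k(z;\mathfrak b)=\sum_{m\in\mathfrak b,\ m\neq -z}(z+m)^{-k}|z+m|^{-s}\Big|_{s=0},\qquad E_2(\mathfrak b)=E_2(0;\mathfrak b).$$
For coprime $a,c\in\mathcal O$ with $c\neq0$, Sczech's sum and its normalization in [BM] are
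$$\mathfrak D(a,c)=\frac1c\sum_{r\bmod c}E_1\Big(\frac{ar}c;\mathcal O\Big)E_1\Big(\frac rc;\mathcal O\Big),\qquad \tilde{\mathfrak D}(a,c)=\frac{\mathfrak D(a,c)}{i\sqrt D\,E_2(\mathcal O)}.$$
We use the following known facts ([Sc]; see also [KW, §1]). The number $E_2(\mathcal O)$ is real and nonzero, and $\tilde{\mathfrak D}$ is real. With $\ell(z)=2\operatorname{Im}z/\sqrt D$, the map
$$\Phi_{\rm Sc}\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{cases}\ell((a+d)/c)-\tilde{\mathfrak D}(a,c),&c\ne0,\\ \ell(b/d),&c=0\end{cases}\tag{1.1}$$
is a homomorphism from $\Gamma=\mathrm{SL}_2(\mathcal O)$ to $\mathbb R$.

### Previous results

For general $K$, the values of $\tilde{\mathfrak D}$ are dense [I2, B+], and their nonzero real multiples are equidistributed modulo 1 [KW].

The best limit law I know of is due to Bordignon and Minelli [BM]. Let $D\in\{2,7,11\}$ and average over all fractions $a/c$ modulo $\mathcal O$ with $|c|^2<X$. They show that $\tilde{\mathfrak D}/(\kappa_D\sqrt{\log X\log\log X})$ is asymptotically standard Gaussian for some $\kappa_D>0$, with error $O((\log\log X)^{-1+\epsilon})$. They deduce Ito's conjecture [I2] that the mean of $|\tilde{\mathfrak D}|$ tends to infinity.

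The related limit laws for classical Dedekind sums [V] and for modular symbols [Co, BDL, zV] also average over the denominator. The fixed-denominator problem is discussed in [BDL, §1], where it is noted that the usual dynamical and Eisenstein series methods do not reach it.

### New results

Write $N=|c|^2$ and $L=\log N$. Let $\mathbb P_c$ and $\mathbb E_c$ refer to a uniformly chosen $a\in(\mathcal O/c)^\times$. Let $\mathcal N$ be the standard normal distribution function. Define $\kappa_D>0$ by the following sum over ideal classes:
$$\kappa_D^2=\frac{4\pi^2}{D\,|d_K|\,\zeta_K(2)}\sum_{[\mathfrak b]}\left|\frac{\mathrm N\mathfrak b\cdot E_2(\mathfrak b)}{E_2(\mathcal O)}\right|^2 .$$
For class number one this gives $\kappa_D=2\pi/\sqrt{D|d_K|\zeta_K(2)}$.

**Theorem 1.** *Let $D\ne1,3$. The following hold for every $c\in\mathcal O$ of sufficiently large norm, uniformly in $x\in\mathbb R$.*

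*(a) We have*
$$\mathbb P_c\Big(\frac{\tilde{\mathfrak D}(a,c)}{\kappa_D\sqrt{L\log L}}\le x\Big)=\mathcal N(x)-\frac{x\mathcal N'(x)}2\,\frac{\log\log L}{\log L}+O\Big(\frac1{\log L}\Big).$$

*(b) There is a constant $b_D>0$ with the following property. Let $\sigma$ be the largest root of $\sigma^2=2\kappa_D^2L\log(b_D\sigma)$, and put $\Lambda=\log(b_D\sigma)\sim\frac12\log L$. For each fixed $J\ge0$,*
$$\mathbb P_c\big(\tilde{\mathfrak D}(a,c)\le x\sigma\big)=\mathcal N(x)+\sum_{j=1}^J\frac{\Psi_j(x)}{\Lambda^j}+O(\Lambda^{-J-1}),$$
*where*
$$\Psi_j(x)=\frac1{\pi j!}\int_0^\infty\frac{\sin vx}v\Big(\frac{v^2\log v}2\Big)^je^{-v^2/2}\,dv .$$

*(c) For each fixed $0<p<2$,*
$$\mathbb E_c|\tilde{\mathfrak D}(a,c)|^p=\Big(\frac{2^{p/2}\,\Gamma(\frac{p+1}2)}{\sqrt\pi}+O(\Lambda^{-1})\Big)\sigma^p.$$

*(d) Statements (a)–(c) also hold, with $L=\log X$, for the uniform measure on all coprime pairs $(a\bmod c,\ c)$ with $0<|c|^2<X$.*

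For $D=2,7,11$, part (d) contains the theorem of [BM], because their sample set differs from ours (taken modulo $\pm1$) by $O(X^{3/2})$ boundary points. It identifies their constant and shows that the maximal error in their theorem is asymptotic to
$$\frac1{\sqrt{8\pi e}}\,\frac{\log\log\log X}{\log\log X}.$$
The case $p=1$ of (c) replaces the divergence conjectured by Ito with an asymptotic formula, valid for each denominator.

### Method

We write $\tilde{\mathfrak D}(a,c)$ as a function of $a$ plus a function of $a^{-1}\bmod c$. Both vary slowly under additive shifts, and the next theorem shows that such functions are asymptotically independent.

Fix a basis identifying $\mathcal O$ with $\mathbb Z^2$, and let $B_H=\mathbb Z^2\cap[-H,H]^2$. Throughout, $\delta=1/200$. For $f:\mathcal O/c\to\mathbb C$, let $\langle f\rangle$ be its mean over all residues, and let $\|f\|^2=\langle|f|^2\rangle$.

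**Theorem 2.** *Let $H=\exp(64L^{1-\delta})$ and $Pf(a)=|B_H|^{-1}\sum_{h\in B_H}f(a+h)$. For all $f,g:\mathcal O/c\to\mathbb C$,*
$$\mathbb E_c\big[Pf(a)\,Pg(-a^{-1})\big]=\langle f\rangle\langle g\rangle+O\big(e^{-\sqrt L}\|f\|\|g\|\big).$$

Over $\mathbb Z$, related estimates were derived from growth in $\mathrm{SL}_2$ by Shkredov [Sh] for prime moduli, and Zhang [Z] developed the expansion theory for general moduli. Characters of $\mathrm{SL}_2(\mathbb Z/c)$ were applied to Kloosterman sums in [Pa, BP]. Our proof uses the Sarnak–Xue multiplicity method [SX] and a girth argument in the style of Margulis. It needs no product theorem: instead we obtain extra multiplicity by dilating frequencies (Lemma 2.2).

The distribution of each of the two summands comes from the lowest eigenvalue of a twisted Laplacian. This idea goes back to Phillips–Sarnak and Epstein [Ep]; see also [Co].

Implied constants may depend on $K$, $J$, $p$ and the homomorphism under consideration. We always assume that $N$ is large. We use Mertens' bound $N/\varphi(c)\ll\log L$, where $\varphi(c)=|(\mathcal O/c)^\times|$.

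## 2. Proof of Theorem 2

### 2.1. Preliminaries

In this section all ideals divide $(c)$, and $Q$ denotes a positive rational integer coprime to $N$. We write $\omega(\mathfrak e)$ and $\Omega(\mathfrak e)$ for the number of prime factors of $\mathfrak e$, without and with multiplicity. Put
$$G_{\mathfrak e}=\mathrm{SL}_2(\mathcal O/\mathfrak e),\qquad u(h)=\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Thus $|G_{\mathfrak e}|=(\mathrm N\mathfrak e)^3\prod_{\mathfrak p\mid\mathfrak e}(1-\mathrm N\mathfrak p^{-2})$.

Let $\rho$ be an irreducible unitary representation of $G_{(c)}$. Its *level* is the least divisor $\mathfrak e$ such that $\rho$ factors through $G_{\mathfrak e}$. We write $q=\mathrm N\mathfrak e$, and we often write $g$ for $\rho(g)$. By Plancherel's formula, every measure $\mu$ on $G_{\mathfrak e}$ satisfies
$$\dim\rho\cdot\|\rho(\mu)\|_{HS}^2\le|G_{\mathfrak e}|\sum_g\mu(g)^2.\tag{2.1}$$

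A vector $v$ has *frequency* $\theta\in(\mathbb R/\mathbb Z)^2$ if $u(h)v=e^{2\pi ih\cdot\theta}v$ for all $h$. The representation space is the orthogonal sum of its frequency spaces, and every frequency satisfies $q\theta=0$. Let $\Pi_0$ be the projection onto frequency zero. Let $\|\theta\|$ be the sup-norm distance from $\theta$ to $\mathbb Z^2$.

For $H\ge1$ define
$$P_{Q,H}=\frac1{|B_H|}\sum_{h\in B_H}u(Qh),\qquad T_{Q,H}=P_{Q,H}\,w\,P_{Q,H}.$$
Then $T_{Q,H}=\rho(\mu_{Q,H})$, where $\mu_{Q,H}$ is the law of $u(Qh)wu(Qh')$ for independent uniform $h,h'\in B_H$. Since $w^{-1}=-w$ and $\rho(-I)=\pm1$, we have $T_{Q,H}^*=\pm T_{Q,H}$.

On frequency $\theta$, the operator $P_{Q,H}$ acts by $p_H(Q\theta)$, where $p_H$ is a product of two normalized Dirichlet kernels. It satisfies
$$|p_H(\theta)|\le\frac1{H\|\theta\|},\qquad\text{and}\qquad p_H(\theta)\ge\frac12\ \text{ if }\ \|\theta\|\le\frac1{12H}.\tag{2.2}$$
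In particular,
$$\|P_{Q,H}-\Pi_0\|\le q/H.\tag{2.3}$$

**Lemma 2.1.** *There is $\eta_0=\eta_0(K)\in(0,1/10]$ such that every nontrivial $\rho$ satisfies:*

1. $\dim\rho\ge16^{-\omega(\mathfrak e)}q=q^{1-o(1)}$;
2. $\|\Pi_0w\Pi_0\|\le q^{-2\eta_0}$;
3. $\|T_{Q,H}\|\le q^{-\eta_0}$, *provided that $H$ is large and $q\le H^{1/2}$.*

*Proof.* (1) By the tensor product decomposition we may take $\mathfrak e=\mathfrak p^k$. The conjugates of $u(\mathfrak p^{k-1})$ generate the kernel of $G_{\mathfrak p^k}\to G_{\mathfrak p^{k-1}}$. Hence some frequency is a primitive additive character modulo $\mathfrak p^k$. Diagonal matrices multiply this character by squares of units, and units act freely on primitive characters. There are at least $q/2$ units and at most $8$ square roots of $1$. So at least $q/16$ frequencies occur.

(2) The operator $\Pi_0w\Pi_0$ is normal. Its square is $\rho(\mu)$, where $\mu$ is the law of
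$$u(x)wu(y)wu(z)=\begin{pmatrix}xy-1&*\\y&yz-1\end{pmatrix}$$
for uniform $x,y,z$ modulo $\mathfrak e$. This matrix determines $y$ and leaves at most $\mathrm N(y\mathcal O+\mathfrak e)$ choices for $x$. Each choice determines $z$. Thus $\sum\mu(g)^2\le\tau(\mathfrak e)q^{-3}$, where $\tau$ counts divisors. Now (2.1) and (1) give $\|\Pi_0w\Pi_0\|^4\le q^{-1+o(1)}$.

This leaves finitely many levels. For these the norm is less than $1$. Otherwise a nonzero vector would be fixed by all upper and lower unipotent matrices, and these generate $G_{\mathfrak e}$.

(3) By (2) and (2.3), $\|T_{Q,H}\|\le q^{-2\eta_0}+2H^{-1/2}\le q^{-\eta_0}$. ∎

Say that $(\mathfrak e',Q,H)$ has *gap* $\eta$ if $\|T_{Q,H}\|\le(\mathrm N\mathfrak f)^{-\eta}$ in every irreducible representation of every level $\mathfrak f\mid\mathfrak e'$. In that case Fourier inversion gives, for $n\ge5/\eta$,
$$\max_{g\in G_{\mathfrak e'}}\mu_{Q,H}^{*n}(g)\le\frac1{|G_{\mathfrak e'}|}\sum_{\mathfrak f\mid\mathfrak e'}(\mathrm N\mathfrak f)^{3-5}\le\frac{\zeta_K(2)}{|G_{\mathfrak e'}|}\le\frac3{|G_{\mathfrak e'}|}.\tag{2.4}$$
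If moreover $\mathfrak e'$ divides the level of $\rho$, then (2.1) yields
$$\dim\rho\cdot\|T_{Q,H}^n\|_{HS}^2\le3\,(q/\mathrm N\mathfrak e')^3.\tag{2.5}$$

### 2.2. One large singular value produces many

Put $r=\lfloor L^{1-3\delta}\rfloor$ and $H_i=\exp(4^iL^{1-\delta})$ for $0\le i\le3$.

**Lemma 2.2.** *Fix a nontrivial $\rho$, an integer $Q$, and $H\ge H_0$. There is an integer $R$ coprime to $N$, with $2\le R\le L^{3r}$, such that the following holds. If $1\le H'\le H$, $n\geq 1$ and $T_{QR^2,H'}^n=A+A'$, then*
$$\|T_{Q,H^4}\|\le q^{-2\eta_0}+\frac2H+16L\big(2^{-r/2}\|A\|_{HS}+\|A'\|\big)^{1/n}.$$

*Proof.* Let $\Pi$ project onto the frequencies with $\|Q\theta\|\le H^{-3}$. By (2.2),
$$\|T_{Q,H^4}\|\le\|\Pi w\Pi\|+2/H.$$
For each such $\theta\ne0$, write $Q\theta\equiv m/q$ with $m\in\mathbb Z^2\setminus\{0\}$ and $|m|_\infty\le qH^{-3}$. Put $d(\theta)=\gcd(m_1,m_2)$, so that $1\le d(\theta)\le N$.

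Choose $\lfloor2L\rfloor$ pairwise coprime integers $R_j$, each a product of $r$ distinct primes that are at most $L^3$ and do not divide $N$. Each $d(\theta)$ has at most $L/\log2$ prime factors, so it is coprime to some $R_j$. Assign $\theta$ to one such $j$. This gives an orthogonal decomposition $\Pi=\Pi_0+\sum_{j\ge1}\Pi_j$.

Choose $j\ge1$ maximizing $\beta_0=\|\Pi w\Pi_j\|$, and set $R=R_j$. Since $w^*=\pm w$,
$$\|\Pi w\Pi\|\le q^{-2\eta_0}+4L\beta_0 .$$
We may assume $\beta_0>0$. Note that $12R^4\le H^2$.

Take a unit vector $v$ in the range of $\Pi_j$ with $\|\Pi wv\|=\beta_0$. For each of the $2^r$ positive divisors $k$ of $R$, put $t_k=\operatorname{diag}(k,k^{-1})\in G_{\mathfrak e}$ and $v_k=t_k^{-1}v$. The frequencies of $v_k$ are the $k^2\theta$, where $\theta$ runs over the frequencies of $v$.

These frequency sets are pairwise disjoint. Indeed, $k^2\theta=k'^2\theta'$ implies $k^2m=k'^2m'$, because $R^2H^{-3}<1/2$. Hence $k^2d(\theta)=k'^2d(\theta')$. Both gcds are coprime to $R$, so $k=k'$.

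Next, $wv_k=t_kwv$. Its component $t_k\Pi wv$ has norm $\beta_0$, and is the projection of $wv_k$ onto the frequencies $\theta'$ with $\|Qk^2\theta'\|\le H^{-3}$. These frequencies, and also those of $v_k$, satisfy
$$\|QR^2\theta'\|\le R^4H^{-3}\le\frac1{12H'} .$$
By (2.2), $P'=P_{QR^2,H'}$ acts on all of them by scalars in $[1/2,1]$.

Invert $P'$ on the frequencies of $v_k$, apply this inverse to $v_k$, and normalize. We obtain $2^r$ orthonormal vectors $v_k'$ with $\|T'v_k'\|\ge\beta_0/4$, where $T'=P'wP'$. Since $T'$ is normal, Jensen's inequality gives $\|T'^nv_k'\|\ge(\beta_0/4)^n$. For some $k$ we have $\|Av_k'\|\le2^{-r/2}\|A\|_{HS}$. Therefore
$$(\beta_0/4)^n\le2^{-r/2}\|A\|_{HS}+\|A'\|,$$
which proves the lemma. ∎

### 2.3. Levels with at most three prime factors

**Proposition 2.3.** *Let $i\in\{1,2,3\}$, $\Omega(\mathfrak e)\le i$ and $Q\le L^{6r(3-i)}$. Then $(\mathfrak e,Q,H_i)$ has gap $\eta_i=L^{-(4i+1)\delta}$.*

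*Proof.* We use induction on $i$. It suffices to treat $\rho$ of level exactly $\mathfrak e$, and by Lemma 2.1(3) we may assume $q>H_0$. Apply Lemma 2.2 with $H=H_{i-1}$, and put $Q'=QR^2$. Then $4\le Q'\le L^{6r(4-i)}$. We will find $H'\le H_{i-1}$ and $n$ such that
$$T_{Q',H'}^n=A+A',\qquad\|A\|_{HS}\ll1,\qquad\|A'\|\le2^{-r},\qquad n\ll L^{(4i-3)\delta}.\tag{2.6}$$
Lemma 2.2 then gives, for some constant $c_0>0$,
$$\|T_{Q,H_i}\|\ll L\exp(-c_0L^{1-4i\delta}).$$
For large $N$ this implies $\|T_{Q,H_i}\|\le N^{-\eta_i}\le q^{-\eta_i}$, as required.

*The case $i=1$.* Here $\mathfrak e=\mathfrak p$ is prime. Put
$$n=\lceil\log q/\log H_0\rceil,\qquad Z=(\sqrt q/3)^{1/n},\qquad H'=Z/(CQ').$$
The constant $C=C(K)\ge1$ is chosen so that $1+|Q'(h+h')|\le Z$ for all $h,h'\in B_{H'}$. Then $n\ll L^\delta$ and $H_0^{1/5}\le H'\le Z\le H_0$.

The measure $\mu_{Q',H'}^{*n}$ is the law of
$$g=u(z_0)wu(z_1)w\cdots wu(z_n).$$
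Here the $z_j\in Q'\mathcal O$ are independent, satisfy $1+|z_j|\le Z$, and take each value with probability at most $H'^{-2}$. Let $\mu'$ be the part of this measure for which $z_1,\dots,z_{n-1}$ are all nonzero, and set $A=\rho(\mu')$. Then $\|A'\|\le nH'^{-2}\le2^{-r}$.

We claim that distinct tuples contributing to $\mu'$ give distinct matrices modulo $\mathfrak p$. If $|z|\ge4$, the map $x\mapsto-1/(x+z)$ sends the unit disc into the disc of radius $1/3$. Hence $|g\infty-z_0|\le1/3$. Thus the matrix $g\in\Gamma$ determines $z_0$, and inductively all the $z_j$. It also follows that the lower left entry of $g$ is nonzero.

Since $\|u(z)\|\le1+|z|$ in the Euclidean operator norm, the entries in the first column and last row of $g$ have modulus at most $Z^n=\sqrt q/3$. Nonzero elements of $\mathfrak p$ have modulus at least $\sqrt q$. So these three entries are determined by their residues, and $\det g=1$ determines the fourth. This proves the claim.

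As $n\log(CQ')\ll L^{1-2\delta}\log L=o(\log Z)$, we conclude that
$$\max_{G_{\mathfrak p}}\mu'\le H'^{-2n-2}=\frac{9(CQ')^{2n+2}}{qZ^2}\le\frac1q .$$
The representation $\rho$ occurs in the restriction of an irreducible representation of $\mathrm{GL}_2(\mathbb F_q)$. By the classical character table, its character $\chi$ satisfies $\chi(1)\le q+1$, and $|\chi|\le2$ on nonscalar matrices. Hence
$$\|A\|_{HS}^2\le\sum_{g,g'}\mu'(g)\mu'(g')|\chi(g^{-1}g')|\le2+\frac{2(q+1)}q\le5 .$$

*The cases $i=2,3$.* Take $H'=H_{i-1}$, $n=\lceil5/\eta_{i-1}\rceil$ and $A'=0$. By induction, (2.4) and (2.5) apply with parameters $Q',H'$ to every $\mathfrak e'$ with $\Omega(\mathfrak e')<i$.

If $\Omega(\mathfrak e)<i$, use (2.5) with $\mathfrak e'=\mathfrak e$. If $\Omega(\mathfrak e)=i=3$, remove a prime factor of smallest norm to get $\mathfrak e'$ with $\mathrm N\mathfrak e'\ge q^{2/3}$. Then (2.5) and Lemma 2.1(1) give $\|A\|_{HS}^2\le3\cdot16^3$.

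It remains to treat $\Omega(\mathfrak e)=i=2$. Let $\chi$ be the character of $\rho$. Then
$$\|A\|_{HS}^2=|\operatorname{tr}T_{Q',H'}^{2n}|\le\sum_g\mu_{Q',H'}^{*2n}(g)\,|\chi(g)|.\tag{2.7}$$
If $\mathfrak e$ is a product of two distinct primes, then $\chi=\chi_1\chi_2$ with each $\chi_j$ irreducible of prime level. Cauchy–Schwarz and (2.4) bound (2.7) by $3$.

Suppose that $\mathfrak e=\mathfrak p^2$. The residue field $\mathbb F$ has odd order, since $q>H_0$. The kernel $G^1$ of $G_{\mathfrak p^2}\to G_{\mathfrak p}$ is isomorphic to $\mathfrak{sl}_2(\mathbb F)$, and the trace form identifies it with its dual. By Clifford theory, the characters of $G^1$ occurring in $\rho$ form one adjoint orbit of elements $\xi\ne0$. Each $\xi$-eigenspace is irreducible under the stabilizer of $\xi$.

The centralizer of $\xi$ in $M_2(\mathbb F)$ is $\mathbb F[\xi]$. Fix a lift $\tilde\xi$. Every element of determinant one in $\mathbb F[\xi]$ lifts to the commutative ring $(\mathcal O/\mathfrak p^2)[\tilde\xi]$. After rescaling by an element of $1+\mathfrak p$, the lift has determinant one. Since $G^1$ acts on the eigenspace by scalars, the whole stabilizer acts on it by commuting operators. So each eigenspace is a line.

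It follows that $|\chi(g)|$ is at most the number of fixed points of $g\bmod\mathfrak p$ on the orbit. This number has mean $1$ over $G_{\mathfrak p}$ by Burnside's lemma. Thus (2.4) again bounds (2.7) by $3$. ∎

### 2.4. All levels

**Proposition 2.4.** *The triple $((c),1,H_3)$ has a gap $\eta\gg L^{-93\delta}$.*

*Proof.* Let $\mathcal I_j$ consist of the ideals with $\Omega(\mathfrak e)\le3$ or $\log\mathrm N\mathfrak e\le(15/14)^j\log H_0$. This set is closed under taking divisors. We show that its members have gap $240^{-j}\eta_3$. For $j=0$ this follows from Proposition 2.3 and Lemma 2.1(3).

Assume the claim for $j$, and write $\eta=240^{-j}\eta_3$. Let $\rho$ have level $\mathfrak e\in\mathcal I_{j+1}\setminus\mathcal I_j$, so that $q>H_0$. Choose $\mathfrak e'\mid\mathfrak e$ of least norm subject to $\mathrm N\mathfrak e'\ge q^{7/10}$. If $\Omega(\mathfrak e')\ge4$, removing its smallest prime shows that $(\mathrm N\mathfrak e')^{3/4}<q^{7/10}$, that is, $\mathrm N\mathfrak e'<q^{14/15}$. So in every case $\mathfrak e'\in\mathcal I_j$.

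With $n=\lceil5/\eta\rceil\le6/\eta$, (2.5) and Lemma 2.1(1) give
$$\|T_{1,H_3}\|^{2n}\le3q^{9/10}/\dim\rho\le q^{-1/20}.$$
Thus $\|T_{1,H_3}\|\le q^{-\eta/240}$, which completes the induction.

Finally, $(c)\in\mathcal I_j$ as soon as $(15/14)^j\ge L^\delta$. Since $240<(15/14)^{80}$ and $\eta_3=L^{-13\delta}$, the proposition follows. ∎

*Proof of Theorem 2.* Let $H=H_3$ and $T=T_{1,H}$. Use (2.3) when $q\le H^{1/2}$, and Proposition 2.4 otherwise. In every unitary representation of $G_{(c)}$ we obtain
$$\|T(1-\Pi_0)\|\le\exp(-c_0L^{1-94\delta})=\exp(-c_0L^{0.53})$$
for some constant $c_0>0$.

Apply this to $\ell^2(\mathbb P^1(\mathcal O/c))$. Regard $f,g$ as functions on the points $[a:1]$, extended by zero. The point $w[a:1]$ is again of this form exactly when $a$ is a unit. Therefore
$$\sum_xf(x)\,Tg(x)=\sum_{a\in(\mathcal O/c)^\times}Pf(a)\,Pg(-a^{-1}).$$
This expression is symmetric in $f$ and $g$, and it equals $\varphi(c)$ when $f=g=1$. If $\langle g\rangle=0$, then $\Pi_0g=0$, so the expression is at most $N\exp(-c_0L^{0.53})\|f\|\|g\|$ in modulus. Subtract the means from $f$ and $g$, and divide by $\varphi(c)$. ∎

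## 3. The characteristic function

### 3.1. Statement

Let $\Phi:\Gamma\to\mathbb R$ be any homomorphism. Let $\ell$ be the real linear form on $\mathbb C$ with $\Phi(u(h))=\ell(h)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\ne0$, put
$$S(a,c)=\ell((a+d)/c)-\Phi(\gamma).$$
For $\Phi=\Phi_{\rm Sc}$ this is $\tilde{\mathfrak D}(a,c)$.

Write points of $\mathbb H^3$ as $(z,y)$. The volume element is $y^{-3}dz\,dy$, and the Laplacian is $\Delta=-y^2(\nabla_z^2+\partial_y^2)+y\partial_y$. We use the following standard facts about $M=\Gamma\backslash\mathbb H^3$ [EGM]:

- its volume is $V=|d_K|^{3/2}\zeta_K(2)/(4\pi^2)$;
- its cusps correspond to the ideal classes;
- $0$ is an isolated simple eigenvalue of $\Delta$ on $L^2(M)$.

Since $\mathcal O^\times=\{\pm1\}$, the cusps have disjoint neighbourhoods of the form $(\mathbb C/\Lambda_j)\times(1,\infty)$ in suitable coordinates. Let $A_j$ be the area of $\mathbb C/\Lambda_j$. On the translation lattice $\Lambda_j$, the homomorphism $\Phi$ is given by a real linear form $\ell_j$. Put
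$$\xi_j=|\nabla\ell_j|,\qquad\alpha=\frac1V\sum_jA_j\xi_j^2,\qquad\varepsilon=\varepsilon(t)=|t|\log(1/|t|).$$
The products $A_j\xi_j^2$ are unchanged by rescaling the cusp coordinates.

**Theorem 3.** *There are $\beta\in\mathbb R$, $t_0>0$ and a function*
$$s(t)=\tfrac12t^2\big(\alpha\log(1/|t|)+\beta\big)+O(|t|^{5/2})$$
*such that, uniformly for $0<|t|\le t_0$,*
$$\mathbb E_c\,e^{itS}=N^{-s(t)}+O\big(\varepsilon L^{(1-\delta)/2}\log L+e^{-\sqrt L}\big),\tag{3.1}$$
$$\mathbb E_c|e^{itS}-1|^2\ll\varepsilon^2L\log L.\tag{3.2}$$

### 3.2. A harmonic primitive

We first construct a real harmonic function $\mathcal H$ with $\mathcal H(\gamma p)=\mathcal H(p)+\Phi(\gamma)$. For Sczech's homomorphism, such a function was given by Ito [I1].

Since $\Phi$ vanishes on finite subgroups, a partition of unity gives a smooth $\mathcal H_0$ with this transformation law, equal to $\ell_j(z)$ high in the $j$th cusp. Then $\Delta\mathcal H_0$ has compact support in $M$, and its integral is zero by Green's formula. Solve $\Delta f=\Delta\mathcal H_0$ with real $f\in L^2(M)$, and set $\mathcal H=\mathcal H_0-f$.

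High in each cusp, $f$ is harmonic and square integrable. Its Fourier expansion is therefore a constant plus exponentially decaying terms. So for some $c_1>0$,
$$|d\mathcal H-d\ell_j|\ll e^{-c_1y},\qquad|d\ell_j|=\xi_jy.\tag{3.3}$$
Let $W$ equal $y$ in the cusp neighbourhoods and $1$ elsewhere. Then $|d\mathcal H|\ll W$, and $\log W$ is 1-Lipschitz.

In the standard coordinates, $F(z,y)=\mathcal H(z,y)-\ell(z)$ is $\mathcal O$-periodic in $z$. Since $\gamma(-d/c,1/|c|)=(a/c,1/|c|)$, we have
$$S(a,c)=F(-d/c,1/|c|)-F(a/c,1/|c|),\qquad d\equiv a^{-1}\pmod c.\tag{3.4}$$

### 3.3. The lowest eigenvalue

Consider the operator
$$\Delta_tf=e^{-it\mathcal H}\Delta(e^{it\mathcal H}f)=\Delta f-2it\,\nabla\mathcal H\cdot\nabla f+t^2|d\mathcal H|^2f$$
on $L^2(M)$, with gradients taken in the hyperbolic metric. It is essentially self-adjoint because $M$ is complete. Its quadratic form is $\|df+itf\,d\mathcal H\|_2^2$.

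**Lemma 3.1.** *For small $t\neq 0$, the operator $\Delta_t$ has an eigenfunction $\phi_t\in L^2(M)$ with*
$$\int_M\big(|\phi_t-1|+|\phi_t-1|^2\big)\ll\varepsilon^2,\tag{3.5}$$
*whose eigenvalue is $\lambda(t)=t^2(\alpha\log(1/|t|)+\beta)+O(|t|^{5/2})$ for a constant $\beta$.*

*Proof.* **Step 1: a uniform gap.** We claim that there is $\lambda_*>0$ such that, for small $t$, the quadratic form is at least $\lambda_*\|f\|_2^2$ whenever $f\perp1$.

Otherwise there are $t_n\to0$ and $f_n\perp1$, with $\|f_n\|_2^2=V$, whose forms tend to zero. We have $|d|f||\le|df+itf\,d\mathcal H|$ pointwise. So the Poincaré inequality on $M$ gives $|f_n|\to1$ in $L^2(M)$. Also $df_n\to0$ in $L^2$ on compact sets, so a subsequence converges locally in $L^2$ to a constant of modulus one. As $|f_n|\to1$ in $L^2(M)$, this convergence holds on all of $M$. That contradicts $f_n\perp1$.

Hence the spectral projection of $\Delta_t$ onto $[0,\lambda_*)$ has rank at most one.

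**Step 2: an approximate eigenfunction.** For $\nu>0$ put
$$k_\nu(x)=\frac{x^\nu K_\nu(x)}{2^{\nu-1}\Gamma(\nu)}=\frac1{\Gamma(\nu)}\int_0^\infty e^{-v-x^2/(4v)}v^{\nu-1}\,dv .$$
The integral shows that $k_\nu$ is positive and decreasing, with $k_\nu(0)=1$. It also shows that $1-k_\nu(x)\ll x$ uniformly for $3/4\le\nu\le1$. Moreover $k_1'(x)=-xK_0(x)$ and $(\Delta+\tau^2y^2)k_1(\tau y)=0$.

Let $\tau_j=|t|\xi_j$. Fix a smooth cutoff $0\le\chi\le1$ that vanishes near $y\le1$ and equals $1$ for $y\ge2$. Put $\phi=1+\chi(y)(k_1(\tau_jy)-1)$ in the $j$th cusp, and $\phi=1$ elsewhere. Then
$$0\le\phi\le1,\qquad|\phi-1|+|d\phi|\ll t^2W^2\log(1/|t|).$$
Integrating against $y^{-3}dy$ shows that $\phi$ satisfies (3.5). The Bessel equation and (3.3) give
$$|\Delta_t\phi|\ll t^2\log(1/|t|)\,e^{-c_1W/2}.\tag{3.6}$$

Let $\phi_t$ be the spectral projection of $\phi$ onto $[0,\lambda_*)$. Then
$$\|\phi_t-\phi\|_2\le\lambda_*^{-1}\|\Delta_t\phi\|_2\ll t^2\log(1/|t|).$$
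So $\phi_t$ is a nonzero eigenfunction satisfying (3.5). From $\lambda(t)\|\phi_t\|_2^2=\langle\Delta_t\phi,\phi_t\rangle$ we obtain
$$V\lambda(t)=\int_M\Delta_t\phi+O(|t|^{5/2}).$$

**Step 3: evaluation.** Put $Y=\log^2(1/|t|)$ and $M_Y=\{W\le Y\}$. By (3.6) we may restrict the last integral to $M_Y$. There the term $2it\nabla\mathcal H\cdot\nabla\phi$ contributes $O(|t|^{5/2})$, and so does $t^2|d\mathcal H|^2(\phi-1)$. Green's formula now gives
$$V\lambda(t)=\sum_{\xi_j\ne0}A_j\tau_j^2K_0(\tau_jY)+t^2\int_{M_Y}|d\mathcal H|^2+O(|t|^{5/2}).$$
By (3.3), the integral equals $V\alpha\log Y+C_0+O(e^{-c_1Y/2})$ for a constant $C_0$. Also $K_0(x)=\log(2/x)-\gamma_E+O(x)$ for small $x$, where $\gamma_E$ is Euler's constant. The terms in $\log Y$ cancel, and the lemma follows with
$$V\beta=C_0+\sum_{\xi_j\ne0}A_j\xi_j^2\big(\log(2/\xi_j)-\gamma_E\big).\qquad∎$$

Set $\nu=\sqrt{1-\lambda(t)}$ and $s=s(t)=1-\nu$. Then $s$ has the expansion stated in Theorem 3, and $0\le s\ll\varepsilon^2$.

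### 3.4. Averages over horospheres

Give $\mathbb T=\mathbb C/\mathcal O$ its Haar probability measure, and put $f_y(z)=e^{itF(z,y)}$.

**Lemma 3.2.** *Let $0<y\le y'\le1$, and let $C$ be fixed. With norms taken in $L^2(\mathbb T)$:*

1. $\big\|\sup_{|h|\le Cy}|f_y(\cdot+h)-f_y|\big\|\ll\varepsilon$;
2. $\int_{\mathbb T}f_y=y^s+O(\varepsilon)$;
3. $\|f_y-f_{y'}\|^2\ll\varepsilon^2(1+\log(y'/y))$.

*Proof.* We first show that every $\psi\ge0$ on $M$ satisfies
$$\int_y^{2y}\!\int_{\mathbb T}\psi(z,v)\,dz\,\frac{dv}v\ll\int_M\psi.\tag{3.7}$$
By unfolding, it suffices to show that each $p\in\mathbb H^3$ has $O(y^{-2})$ cosets $\gamma\in\Gamma_\infty\backslash\Gamma$ for which $\gamma p$ has height at least $y$. The corresponding horoballs $\gamma^{-1}\{\text{height}>1\}$ are disjoint. Each contains a unit ball lying within distance $\log(1/y)+3$ of $p$. The ball of that radius has volume $O(y^{-2})$, which proves (3.7).

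If $p'$ is within bounded distance of $p=(z,y)$, then
$$|e^{itF(p')}-e^{itF(p)}|\ll\min(1,|t|W(p)).$$
We have $\int_M\min(1,t^2W^2)\ll\varepsilon^2$. By (3.7) and the Lipschitz property of $\log W$, the right side above has norm $O(\varepsilon)$ in $L^2(\mathbb T)$. This proves (1). It also shows that $\|f_v-f_y\|\ll\varepsilon$ for $v\in[y,2y]$.

Put $g_v(z)=f_v(z)\phi_t(z,v)$. By (3.5) and (3.7), each $y\le1$ has a *good height* $v\in[y,2y]$ at which
$$\|g_v-f_y\|\ll\varepsilon,\qquad\|g_v\|^2=1+O(\varepsilon^2).\tag{3.8}$$

The function $e^{it\ell(z)}g_v(z)=e^{it\mathcal H}\phi_t$ is an eigenfunction of $\Delta$ with eigenvalue $1-\nu^2$. We separate variables, and use square integrability at $\infty$ to exclude the growing solutions. This gives the Fourier coefficients
$$\widehat{g_v}(m)=C_m\,v^s\,k_\nu(|2\pi m+t\nabla\ell|\,v),\tag{3.9}$$
where $m$ runs over the dual lattice of $\mathcal O$ and the $C_m$ do not depend on $v$.

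For $v\le2$, the zeroth coefficient is thus $v^s(1+O(|t|))$ times a factor independent of $v$. Since $f_1=1+O(|t|)$, a good height in $[1,2]$ shows that this factor is $1+O(\varepsilon)$. A good height in $[y,2y]$ then gives (2).

Since $k_\nu$ is positive and decreasing, (3.9) and Parseval's identity give
$$\langle g_v,g_{v'}\rangle\ge(v/v')^s\|g_{v'}\|^2\qquad(v\le v').$$
For good heights $v\le v'$ it follows that
$$\|g_v-g_{v'}\|^2\le2\big(1-(v/v')^s\big)+O(\varepsilon^2)\ll\varepsilon^2\big(1+\log(v'/v)\big).$$
Together with (3.8), this proves (3). ∎

### 3.5. Proof of Theorem 3

Let $H$ and $P$ be as in Theorem 2. Put $y=1/|c|$ and $y'=Hy\le1$, and define $f(a)=f_y(a/c)$ on $\mathcal O/c$. By (3.4),
$$e^{itS(a,c)}=\overline{f(a)}\,f(-a^{-1}).$$

Tile $\mathbb T$ by $N$ congruent cells of diameter $O(y)$ around the points $a/c$. By Lemma 3.2(1), the step function with values $f(a)$ is within $O(\varepsilon)$ of $f_y$ in $L^2(\mathbb T)$. By Lemma 3.2(2), it follows that $\langle f\rangle=y^s+O(\varepsilon)$.

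For $h\in B_H$ we have $|h/c|\ll y'$. Replace $f_y$ by $f_{y'}$ using Lemma 3.2(3), and then apply Lemma 3.2(1) at height $y'$. This gives $\|f(\cdot+h)-f\|\ll\varepsilon\sqrt{\log H}$. Hence
$$\|Pf-f\|\ll\varepsilon L^{(1-\delta)/2}.$$
Since $|f|=1$ and $N/\varphi(c)\ll\log L$, we get
$$\mathbb E_c\,e^{itS}=\mathbb E_c\big[P\bar f(a)\,Pf(-a^{-1})\big]+O(\varepsilon L^{(1-\delta)/2}\log L).$$
Theorem 2 now gives (3.1), because $|\langle f\rangle|^2=N^{-s}+O(\varepsilon)$.

Finally, Lemma 3.2(3) with upper height $1$ gives $\|f-1\|^2\ll\varepsilon^2L$. As $\mathbb E_c|e^{itS}-1|^2\le4(N/\varphi(c))\|f-1\|^2$, this proves (3.2). ∎

**Remark.** If $\Phi\ne0$ vanishes on parabolic elements, then $\alpha=0$ and $\beta=V^{-1}\int_M|d\mathcal H|^2>0$. By (3.1) and Lévy's continuity theorem, $S/\sqrt{\beta L}$ is asymptotically standard Gaussian as $|c|\to\infty$. This is a fixed-denominator central limit theorem for Bianchi modular symbols of level one; compare the averaged theorem in [Co].

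## 4. The variance constant

**Lemma 4.1.** *For $\Phi=\Phi_{\rm Sc}$ we have $\alpha=2\kappa_D^2$.*

*Proof.* For a cusp $x\in K$, put $\mathfrak b=(\mathcal O+x\mathcal O)^{-1}$. The map $x\mapsto[\mathfrak b]$ is a bijection from cusp classes to ideal classes. Up to sign, the stabilizer of $x$ consists of the matrices
$$\gamma_c=\begin{pmatrix}1+cx&-cx^2\\c&1-cx\end{pmatrix},\qquad c\in\mathfrak b^2.$$
These are conjugate to the translations $u(-c)$ by the matrix $\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$.

Fix $c\ne0$ in $\mathfrak b^2$ and let $a=1+cx$, so that $a\equiv1\pmod{\mathfrak b}$. Off the lattice, $E_1(z)=E_1(z;\mathcal O)$ differs from the Weierstrass zeta function by an $\mathbb R$-linear function, and $E_2(z;\mathcal O)=\wp(z)+E_2(\mathcal O)$. The Frobenius–Stickelberger identity therefore gives, for $r\notin\mathfrak b$,
$$\big(E_1(ar/c)-E_1(r/c)-E_1(xr)\big)^2=\wp(ar/c)+\wp(r/c)+\wp(xr).$$

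Sum this over the residues $r\bmod c$ with $r\notin\mathfrak b$. Multiplication by $a$ permutes these residues and preserves $xr$ modulo $\mathcal O$. So the two cross terms containing $E_1(xr)$ cancel. For $r\in\mathfrak b$ we have $ar/c\equiv r/c$ modulo $\mathcal O$. Altogether,
$$c\big(\mathfrak D(a,c)-\mathfrak D(1,c)\big)=-\sum_{r\notin\mathfrak b}\wp(r/c)+\frac12\sum_{r\notin\mathfrak b}(E_1^2-\wp)(xr).$$
The summand in the last sum depends only on $r\bmod\mathfrak b$, so that sum is a constant times $|c|^2$. By the definition of $E_2$,
$$\sum_{r\notin\mathfrak b}\wp(r/c)=c^2\big(E_2(\mathcal O)-E_2(\mathfrak b)\big)-|c|^2\big(1-\mathrm N\mathfrak b^{-1}\big)E_2(\mathcal O).$$

The matrix $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)=wu(-c)w^{-1}$ has the same trace and lower left entry as $\gamma_c$, and $\Phi_{\rm Sc}$ takes the value $-\ell(c)$ on it. Comparing the two matrices in (1.1) gives
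$$i\sqrt D\,E_2(\mathcal O)\,\Phi_{\rm Sc}(\gamma_c)=-cE_2(\mathfrak b)+\bar c\,C_x,$$
with $C_x$ independent of $c$. The left side is purely imaginary for every $c\in\mathfrak b^2$, which forces $C_x=\overline{E_2(\mathfrak b)}$.

In these coordinates the cusp therefore has
$$\xi^2=\frac{4|E_2(\mathfrak b)|^2}{D\,E_2(\mathcal O)^2},\qquad A=\tfrac12\sqrt{|d_K|}\,(\mathrm N\mathfrak b)^2 .$$
Summing $A\xi^2/V$ over the ideal classes gives $2\kappa_D^2$. ∎

## 5. Proof of Theorem 1

Apply Theorem 3 to $\Phi_{\rm Sc}$, and put $b_D=e^{\beta/\alpha}$. Then $\sigma^2=\alpha L\Lambda$ and
$$2\Lambda=\log L+\log\log L+O(1).\tag{5.1}$$
Let $\psi(v)=\mathbb E_c\exp(iv\tilde{\mathfrak D}/\sigma)$ and $U=\Lambda^{J+1}$. For $1/L\le|v|\le U$, formula (3.1) with $t=v/\sigma$ gives
$$\psi(v)=\exp\Big(-\frac{v^2}2+\frac{v^2\log|v|}{2\Lambda}\Big)+O(L^{-\delta/3}).$$
Here $\log|v|\le\Lambda/2$, so Taylor's formula yields
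$$\psi(v)=e^{-v^2/2}\sum_{j=0}^J\frac1{j!}\Big(\frac{v^2\log|v|}{2\Lambda}\Big)^j+O\Big(\frac{|v^2\log|v||^{J+1}e^{-v^2/4}}{\Lambda^{J+1}}+L^{-\delta/3}\Big).\tag{5.2}$$
For $0<|v|\le L^{-\delta/8}$, formula (3.2) gives
$$|1-\psi(v)|^2\le2(1-\operatorname{Re}\psi(v))\ll v^2\log^2|v|.\tag{5.3}$$

**Part (b).** Put $\mathcal G=\mathcal N+\sum_{j=1}^J\Lambda^{-j}\Psi_j$. The Fourier transform $\psi_J$ of $\mathcal G'$ is the main term of (5.2). Each function $(v^2\log|v|)^je^{-v^2/2}$ lies in $L^1\cap L^2$, as does its derivative. Hence $\Psi_j'$ is integrable, and $(1+|x|)\Psi_j'(x)$ is bounded. Also $\Psi_j$ is odd and $\int\Psi_j'=0$. So $\mathcal G$ has bounded variation, with limits $0$ and $1$ at $-\infty$ and $+\infty$.

Esseen's smoothing inequality [Pe, Ch. V] therefore gives
$$\sup_x\big|\mathbb P_c(\tilde{\mathfrak D}\le x\sigma)-\mathcal G(x)\big|\ll\frac{\sup|\mathcal G'|}U+\int_{-U}^U\frac{|\psi(v)-\psi_J(v)|}{|v|}\,dv .$$
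The range $|v|\le1/L$ contributes $O(L^{-1}\log L)$ by (5.3). The rest contributes $O(\Lambda^{-J-1})$ by (5.2).

**Part (a).** By (5.1),
$$\frac{\kappa_D\sqrt{L\log L}}\sigma=\Big(\frac{\log L}{2\Lambda}\Big)^{1/2}=1-\frac{\log\log L}{2\log L}+O\Big(\frac1{\log L}\Big).$$
Apply (b) with $J=0$, and expand $\mathcal N$ to first order.

**Part (c).** A real random variable with characteristic function $\psi$ has $p$th absolute moment
$$C_p\int_0^\infty(1-\operatorname{Re}\psi(v))\,v^{-1-p}\,dv\qquad(0<p<2),$$
where $C_p$ depends only on $p$. We compare this with the same integral for $e^{-v^2/2}$, taking $J+1\ge1/p$.

By (5.3), the range $v\le L^{-\delta/8}$ contributes at most a negative power of $L$. By (5.2), the difference over $[L^{-\delta/8},U]$ is $O(\Lambda^{-1}+L^{-\delta/12})$. The range $v>U$ contributes $O(U^{-p})=O(\Lambda^{-1})$. So the $p$th absolute moment of $\tilde{\mathfrak D}/\sigma$ differs from the Gaussian one by $O(\Lambda^{-1})$.

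**Part (d).** There are $\asymp X^2$ pairs. Those with $|c|^2\le X/\log X$ form a proportion $O((\log X)^{-2})$. They are negligible for the distribution function, and by (c) also for the moments.

For the other pairs, replacing $\log|c|^2$ by $\log X$ changes $\sigma$ and $\Lambda$ by factors $1+O(\log\log X/\log X)$. Since $x\mathcal G'(x)$ is bounded, the error terms absorb this change. Averaging (b) and (c) over $c$ gives their analogues, and the analogue of (a) follows as before. ∎
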